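\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\ac}{^{\mathrm{ac}}}
\newcommand{\acy}{^{\mathrm{acy}}}

\title{Hilbert's tenth problem for the algebraic closure\\ of a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Levine's algebraic closure of a free group receives the groups of all string
link concordances. We prove that, in every rank at least two, no algorithm
decides whether a finite system of equations has a solution in this closure.
Thus Makanin's theorem fails for it, although its finitely generated subgroups
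are all hyperbolic.

The systems we use are all solvable in the acyclic closure, which plays the
same role for concordance in homology balls. So the undecidability lies
entirely in the difference between the two kinds of concordance.
\end{abstract}

\noindent\textbf{AMS Classification}\quad 20F10; 20F70, 57K10, 57N70

\noindent\textbf{Keywords}\quad Algebraic closure, equations in groups, string
link concordance, unitary representation

\section{Introduction}

The fundamental group of a link complement is not a concordance invariant.
Levine \cite{L1} isolated its invariant content by means of an \emph{algebraic
closure}, obtained by adjoining unique solutions to certain systems of
equations. The basic example is the closure $F\ac$ of a free group $F$ of rank
$g$. The group of any concordance of $g$-strand string links maps to $F\ac$,
and the images of the longitudes determine all the Milnor invariants.

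In his paper on homology cylinders \cite{L2}, Levine allowed string links and
their concordances to lie in homology balls. He asked whether the usual string
link concordance group $\mathcal S_g^0$ injects into the resulting group
$\mathcal S_g$. The closure adapted to $\mathcal S_g$, and to homology
cylinders, is the \emph{acyclic closure} $F\acy$ studied by Sakasai \cite{Sa}
and Cha \cite{Ch}. The only extra information in $F\ac$ is that the meridians
normally generate the group of a concordance. Homological methods are blind to
this.

Since $F\ac$ is made by solving equations, a first question about it is which
equations it solves. For $F$ itself this can be decided, by Makanin's theorem
\cite{Ma}. Recent work suggests that $F\ac$ might be equally tame. Ionin,
Ivanov, Kuzminskiy and Mikhailov \cite{IIKM} show that both closures embed in
the pronilpotent completion of $F$, and that their finitely generated subgroups
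are hyperbolic. Equations are therefore decidable in each such subgroup, by
Rips and Sela \cite{RS}.

We will show that they are nevertheless undecidable in $F\ac$, for every
$g\ge2$ (Theorem~\ref{th.main}). This remains so if one is told in advance that
the system has a solution in $F\acy$. In topological terms, we construct
systems of equations in the meridians, each of which has a solution in the
group of a smooth concordance in a homology ball. No algorithm can tell which
of them have a solution in the group of a concordance in the standard ball,
whether smooth or locally flat (Theorem~\ref{th.top}). This falls short of
answering Levine's question, which concerns the existence of concordances
rather than their groups. Nor does it show that sliceness is undecidable.

The proof has two parts. The first is an obstruction which does see normal
generation (Theorem~\ref{th.obs}). It applies the degree argument of
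Gerstenhaber and Rothaus \cite{GR} to one component of a variety of unitary
representations. The second is a family of two-generator, two-relator groups
depending on integer parameters. A member of the family is trivial when its
parameters solve a given Diophantine system, and otherwise has a nontrivial
finite quotient. Such a conditional collapse goes back to Adian and Rabin.
Multiplication is expressed by commutation, as in the work of B\"uchi and
Senger on word equations \cite{BS}. Virtual specialness is used to retain a
finite quotient, as in the work of Bridson and Wilton \cite{BW}.

The closest earlier result is the theorem of MacManus and Vankov \cite{MV} that
triviality is undecidable for two-generator, two-relator presentations. It
shows that one cannot decide whether a \emph{given} extension of $F$ is
normally generated by $F$. Here we must rule out solutions in \emph{every}
extension of the permitted kind. This is what the finite quotients are for, and
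our construction does not use theirs.

\section{The algebraic closure}

\subsection{Preliminaries}

For a group $G$, write $G=G_1\supseteq G_2\supseteq\cdots$ for the lower
central series, and $G_\omega$ for its intersection. Let $F$ be free on
$z_1,\dots,z_g$. We call a homomorphism $F\to G$ an \emph{acyclic extension} if
$G$ is finitely presented, $H_1(F)\to H_1(G)$ is an isomorphism, and
$H_2(G)=0$. We call it a \emph{normal acyclic extension} if, in addition, the
image of $F$ normally generates $G$. The images of the $z_j$ will be denoted by
the same letters. By Stallings' theorem \cite{St}, an acyclic extension induces
isomorphisms $F/F_q\cong G/G_q$ for all finite $q$.

We need only the following properties of the closures, which are proved in
\cite{L1} for the first and in \cite{Sa}, \cite{Ch} for the second. Both are
functors, equipped with natural maps $G\to G\ac$ and $G\to G\acy$. The group
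$F\ac$ is the direct limit of a sequence of normal acyclic extensions of $F$,
and the map $F\to F\ac$ factors through every normal acyclic extension. The
same holds for $F\acy$ with the word ``normal'' omitted.

A \emph{system of equations} over $F$ is a finite set of words in the $z_j$ and
some unknowns. A \emph{solution} in a group $G$, equipped with a map $F\to G$,
is an assignment of elements of $G$ to the unknowns which makes every word
trivial. A solution in a direct limit comes from a solution at a finite stage,
so we have:

\begin{proposition}\label{prop.lim}
A system of equations has a solution in $F\ac$ (resp.\ $F\acy$) if and only if
it has a solution in some normal acyclic extension (resp.\ some acyclic
extension) of $F$.
\end{proposition}

Integers will enter through the following lemma.

\begin{lemma}\label{lem.cent}
Let $F\to G$ be an acyclic extension, and let $b\in G$ represent a primitive
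element of $H_1(G)$. If $u$ commutes with $b$, then $u\equiv b^n \bmod G_\omega$
for some $n\in\Z$.
\end{lemma}

\begin{proof}
By Stallings' theorem, $\bigoplus_q G_q/G_{q+1}$ is the free Lie ring on
$H_1(G)$. It embeds in the tensor algebra, and we may take the class $\bar b$
of $b$ as one of the free generators. A homogeneous tensor of degree $q$ which
commutes with $\bar b$ is an integer multiple of $\bar b^{\otimes q}$. If it is
a Lie element and $q\ge2$, it must therefore be zero.

Taking $q=1$ gives an $n$ with $ub^{-n}\in G_2$. This element commutes with
$b$. So if it lies in $G_q$, with $q\ge 2$, then it lies in $G_{q+1}$.
\end{proof}

\subsection{An obstruction from unitary representations}

\begin{theorem}\label{th.obs}
Let $P=\langle e_1,\dots,e_g\mid r_1,\dots,r_g\rangle$. Suppose that some
normal acyclic extension $G$ of $F$ contains elements
$\epsilon_1,\dots,\epsilon_g$ such that
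\begin{equation}\label{eq.cong}
r_j(\epsilon_1,\dots,\epsilon_g)\equiv z_j \mod G_\omega\qquad(1\le j\le g).
\end{equation}
Then $P$ has no nontrivial finite quotient.
\end{theorem}

For the proof we first simplify $G$. Choose generators $a_1,\dots,a_m$ of $G$.
By normal generation there are relations $a_i=f_i(a,z)$, where each word $f_i$
is a product of conjugates of the letters $z_j^{\pm1}$. Put
\[
\tilde G=\langle a_1,\dots,a_m,z_1,\dots,z_g\mid a_i=f_i(a,z),\ 1\le i\le m\rangle .
\]
Every letter $a_l$ has exponent sum zero in every $f_i$. So the presentation
complex has $H_2=0$, and the $z_j$ are a basis of its $H_1$. The $z_j$ also
normally generate $\tilde G$, which is thus a normal acyclic extension. By
Stallings' theorem the surjection $\tilde G\to G$ induces isomorphisms of all
lower central quotients. Hence any lifts of the $\epsilon_i$ satisfy
\eqref{eq.cong} in $\tilde G$. From now on we assume that $G=\tilde G$.

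Let $U$ be a unitary group $U(d)$, and put $n=g\dim U$. Then
$R=\operatorname{Hom}(G,U)\subseteq U^m\times U^g$ is a compact real algebraic
set. Define $\zeta\colon R\to U^g$ by
$\zeta(\rho)=(\rho(z_1),\dots,\rho(z_g))$.

\begin{lemma}\label{lem.cycle}
There are a compact subset $V\subseteq R$ and a class $[V]\in H_n(V;\Z/2)$ such
that
\begin{itemize}
\item[\rm(a)] every $\rho\in V$ is trivial on $G_\omega$,
\item[\rm(b)] $\zeta_*[V]\neq0$ in $H_n(U^g;\Z/2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\theta\in R$ be the trivial representation. Since $f_i(a,1)=1$, the
equations $a_if_i(a,z)^{-1}=1$ have invertible derivative with respect to $a$
at $\theta$. By the analytic implicit function theorem there are small open
balls $B'\subset U^m$ and $B\subset U^g$ about the identity such that
$V_0=R\cap(B'\times B)$ is the graph of a real analytic map $B\to B'$. We use
the Euclidean metric on matrices to define the balls, so $V_0$ is semialgebraic
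of dimension $n$. Let $V\subseteq R$ be its Zariski closure. Then $V$ is a
compact real algebraic set, again of dimension $n$ \cite[Section 2.8]{BCR}, and
$V_0$ is an open neighborhood of $\theta$ in $V$.

(a) In the operator norm, unitary matrices satisfy
\[
\|XY-1\|\le\|X-1\|+\|Y-1\|,\qquad \|[X,Y]-1\|\le 2\,\|X-1\|\,\|Y-1\| .
\]
By induction, if $w\in G_q$ then the analytic function $\rho\mapsto\rho(w)-1$
on $V_0$ vanishes to order at least $q$ at $\theta$. If $w\in G_\omega$, it
therefore vanishes on all of the connected manifold $V_0$. It is a polynomial
in the real coordinates of $\rho$, so it vanishes on $V$.

(b) Triangulate $V$ semialgebraically with $\theta$ as a vertex. The sum of the
$n$-simplices of a compact $n$-dimensional real algebraic set is a cycle mod
$2$. This is a theorem of Borel and Haefliger; see \cite[Section 11.3]{BCR}.
Let $[V]$ be the class of this cycle. Since $V$ is an $n$-manifold near
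$\theta$, the image of $[V]$ generates $H_n(V,V-\theta;\Z/2)\cong\Z/2$.

Now $\zeta^{-1}(1)=\{\theta\}$, \emph{because the $z_j$ normally generate $G$}.
So $\zeta$ is a map of pairs $(V,V-\theta)\to(U^g,U^g-1)$. It carries $V_0$
homeomorphically onto $B$, and by excision it induces an isomorphism of the
relative homology groups. Thus $\zeta_*[V]$ has nonzero image in
$H_n(U^g,U^g-1;\Z/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.obs}]
Every finite group embeds in some $U=U(d)$, so it suffices to prove that any
homomorphism $\beta\colon P\to U$ is trivial. Define $\eta\colon V\to U^g$ by
$\eta(\rho)=(\rho(\epsilon_1),\dots,\rho(\epsilon_g))$. Let
$\mathbf r\colon U^g\to U^g$ be the map given by the words $r_1,\dots,r_g$. By
\eqref{eq.cong} and Lemma~\ref{lem.cycle}(a), we have
$\zeta=\mathbf r\circ\eta$ on $V$. Then Lemma~\ref{lem.cycle}(b) gives
$\eta_*[V]\ne0$. As $U^g$ is a closed connected $n$-manifold, $\eta$ is onto.

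Choose $\rho\in V$ with $\rho(\epsilon_i)=\beta(e_i)$ for all $i$. Then
$\rho(z_j)=\beta(r_j)=1$ for all $j$. So $\rho$ is trivial, and hence so is
$\beta$.
\end{proof}

\begin{remark}
We need the relations \eqref{eq.cong} modulo $G_\omega$, rather than exactly,
because that is all Lemma~\ref{lem.cent} provides. Such relations need not be
respected by every point of $R$. This is the reason for passing to $V$.
\end{remark}

\section{Undecidable equations}

\subsection{Definition of the systems}\label{sec.sys}

\begin{theorem}\label{th.main}
Let $F$ be free on $z_1,z_2$, and let $S\subseteq\mathbb N$ be recursively
enumerable. There is a computable sequence of systems of equations $\E_N$ over
$F$, for $N\in\mathbb N$, such that
\begin{itemize}
\item[\rm(a)] every $\E_N$ has a solution in $F\acy$,
\item[\rm(b)] $\E_N$ has a solution in $F\ac$ if and only if $N\in S$.
\end{itemize}
All the systems have the same unknowns, and they differ in only one equation.
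\end{theorem}

\begin{corollary}\label{cor.main}
Let $G$ be a finitely generated group which maps onto a non-abelian free group.
No algorithm decides whether a finite system of equations with coefficients in
$G$ has a solution in $G\ac$. This remains true for systems which have a
solution in $G\acy$.
\end{corollary}

\begin{proof}
The free group $F$ of rank two is a retract of $G$. By functoriality, the
closures of $F$ are retracts of those of $G$, compatibly with the maps from
$F$. So a system over $F$ is solvable in a closure of $G$ if and only if it is
solvable in the corresponding closure of $F$. Now take $S$ to be non-recursive.
\end{proof}

The corollary applies to free groups of rank at least two, to closed orientable
surface groups of genus at least two, and to the groups of homology boundary
links with at least two components.

We now construct $\E_N$. By the theorem of Davis, Putnam, Robinson and
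Matiyasevich \cite{Mat}, $S$ is the set of values of a parameter in
$\mathbb N$ for which some polynomial equation has an integer solution.
Introduce a variable for each step in the evaluation of the polynomial. This
gives a finite set $\D$ of equations in $n_1,\dots,n_k$, each of one of the
forms
\[
n_i=1,\qquad n_i+n_j=n_l,\qquad n_in_j=n_l,
\]
such that $N\in S$ if and only if $\D$ has an integer solution with $n_1=N$.

The unknowns of $\E_N$ are
\begin{itemize}
\item two letters $x$ and $t$,
\item three letters $u_i,v_i,w_i$ for each $i=1,\dots,k$,
\item one letter $w_\pi$ for each product equation $\pi\in\D$.
\end{itemize}
We use the following abbreviations for words in $x$ and $t$:
\begin{equation}\label{eq.abbr}
y=t\prod_{i=1}^{20}t^{3^i}x^{(-1)^i}t^{-3^i},\qquad
r=xyxy^{-1}x^{-1}y^{-1},\qquad s=(xy)^3x^{-5}r^2 .
\end{equation}
Their classes in the abelianization are
\begin{equation}\label{eq.hom}
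[y]=[t],\qquad [r]=[x]-[t],\qquad [s]=[t].
\end{equation}

The \emph{test words} $c_1,\dots,c_p$ are the following.
\[
\begin{array}{ll}
w_i^{-1}u_iv_i &\text{for each } i=1,\dots,k,\\[2pt]
u_ix^{-1} &\text{for each equation } n_i=1 \text{ of }\D,\\[2pt]
u_iu_ju_l^{-1} &\text{for each equation } n_i+n_j=n_l \text{ of }\D,\\[2pt]
w_\pi^{-1}u_jv_l &\text{for each equation } \pi\colon n_in_j=n_l \text{ of }\D,\\[2pt]
u_1x^{-N}. &
\end{array}
\]
Put $M=20+20p$. Let $d_{21},\dots,d_M$ be the list
$c_1,c_1^{-1},\dots,c_p,c_p^{-1}$ repeated ten times, and set
\[
W=\prod_{i=21}^{M}t^{3^i}d_i\,t^{-3^i}.
\]
Every unknown has exponent sum zero in $W$.

The system $\E_N$ consists of the commutation relations
\begin{equation}\label{eq.comm}
[u_i,x]=[v_i,s]=[w_i,xs]=1\quad(1\le i\le k),\qquad
[w_\pi,xv_i]=1\quad(\pi\colon n_in_j=n_l),
\end{equation}
together with two equations which involve coefficients:
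\begin{equation}\label{eq.coef}
r=z_1,\qquad x^{-1}W=z_2 .
\end{equation}
Only the last equation depends on $N$.

\subsection{A family of two-relator groups}

Fix $N$. For any tuple of integers
$\nu=(\alpha_i,\beta_i,\gamma_i,\gamma_\pi)$, the substitution
\begin{equation}\label{eq.sub}
u_i=x^{\alpha_i},\qquad v_i=s^{\beta_i},\qquad w_i=(xs)^{\gamma_i},\qquad
w_\pi=(xs^{\beta_i})^{\gamma_\pi}\quad(\pi\colon n_in_j=n_l)
\end{equation}
solves \eqref{eq.comm} in the free group on $x$ and $t$. Let $W(\nu)$ be the
result of making this substitution in $W$, and define
\[
P(\nu)=\langle x,t\mid r,\ x^{-1}W(\nu)\rangle .
\]

After the substitution, the test words are words in $x$ and $s$, and so in $x$
and $y$. If we regard $y$ for the moment as an independent letter, we can
evaluate them in the braid group $B_3=\langle x,y\mid r\rangle$. We say that
$\nu$ is \emph{exact} if they are all trivial there.

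\begin{lemma}\label{lem.exact}
An exact $\nu$ exists if and only if $N\in S$.
\end{lemma}

\begin{proof}
The center of $B_3$ is infinite cyclic, generated by $(xy)^3$, and $x$ has
infinite order modulo the center. In $B_3$ we have $s=(xy)^3x^{-5}$. So $x$ and
$s$ are a basis of a free abelian subgroup of rank two.

The test word $w_i^{-1}u_iv_i$ is therefore trivial if and only if
$\alpha_i=\beta_i=\gamma_i$. Suppose this holds for every $i$, and call the
common value $n_i$. Then
\[
w_\pi^{-1}u_jv_l=x^{\,n_j-\gamma_\pi}\,s^{\,n_l-n_i\gamma_\pi},
\]
which is trivial if and only if $\gamma_\pi=n_j$ and $n_in_j=n_l$. The
remaining test words express the linear equations of $\D$ and the condition
$n_1=N$. Thus exact tuples correspond to integer solutions of $\D$ with
$n_1=N$.
\end{proof}

\begin{proposition}\label{prop.P}
\begin{itemize}
\item[\rm(a)] If $\nu$ is exact, then $P(\nu)$ is trivial. In fact its relators
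can be converted to $t^{-1},x^{-1}$ by repeatedly multiplying one relator by a
conjugate of the other or of its inverse.
\item[\rm(b)] If $\nu$ is not exact, then $P(\nu)$ has a nontrivial finite
quotient.
\end{itemize}
\end{proposition}

For part (b) we need the following consequence of known results.

\begin{lemma}\label{lem.sc}
Let $A$ and $C$ be finite groups. Let $Q$ be the quotient of $A*C$ by a finite
symmetrized set of relators which satisfies the small cancellation condition
$C'(1/6)$ over the free product. Then $A$ and $C$ inject into $Q$, and $Q$ is
residually finite.
\end{lemma}

\begin{proof}
Greendlinger's lemma for free products \cite[Chapter V, Section 9]{LS} shows
that the factors inject. Since they are finite, it also gives a finite Dehn
presentation, so $Q$ is hyperbolic. Martin and Steenbock \cite{MS} prove that a
finitely related $C'(1/6)$ quotient of a free product acts properly and
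cocompactly on a CAT(0) cube complex whenever the factors do. By Agol's theorem
\cite{Ag}, a hyperbolic group with such an action is virtually special, and so
residually finite.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.P}]
(a) Each test word is a product of conjugates of $r^{\pm1}$, and hence so is
$W(\nu)$. We can therefore use the first relator to convert the second to
$x^{-1}$. We then use the second to delete every $x$ from the first. By
\eqref{eq.abbr}, what remains is $t^{-1}$.

\medskip
(b) The group $B_3$ is residually finite, so it has a finite quotient $A$ in
which some test word is nontrivial. Each of $x$ and $y$ normally generates
$B_3$, so both are nontrivial in $A$. Let $C$ be cyclic of order $3^{M+1}$,
generated by $t$. In $A*C$ consider the elements
\[
\rho_1=y^{-1}t\prod_{i=1}^{20}t^{3^i}x^{(-1)^i}t^{-3^i},\qquad
\rho_2=x^{-1}\prod_{i=21}^{M}t^{3^i}d_i\,t^{-3^i},
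\]
where $x$, $y$ and the $d_i$ now denote elements of $A$. Let $Q$ be the
quotient of $A*C$ by $\rho_1$ and $\rho_2$. The relation $\rho_1=1$ says that
$y$ is given by the word in \eqref{eq.abbr}. So $Q$ is generated by $x$ and
$t$, and is a quotient of $P(\nu)$. By Lemma~\ref{lem.sc} it is enough to
verify $C'(1/6)$.

Let $i_1<\dots<i_h$ be the indices $i$ with $d_i\neq1$ in $A$. Then $i_1\ge21$
and $h\ge20$. The normal forms of $\rho_1$ and $\rho_2$ are cyclically reduced,
with $42$ and $2h+2\ge42$ syllables respectively. Their syllables from $C$ are
the powers of $t$ with exponents
\[
4,\ \ 3^2-3,\ \dots,\ 3^{20}-3^{19},\ \ -3^{20}
\qquad\text{and}\qquad
3^{i_1},\ \ 3^{i_2}-3^{i_1},\ \dots,\ 3^{i_h}-3^{i_{h-1}},\ \ -3^{i_h}.
\]
The absolute values of these integers are pairwise distinct, and lie between
$1$ and $3^M$. So the integers and their negatives are all distinct modulo
$3^{M+1}$. Consequently a syllable from $C$ in one of the four cyclic words
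$\rho_1^{\pm1},\rho_2^{\pm1}$ determines both the word and its position in it.

Suppose that two elements of the symmetrized set have a common initial segment,
in semi-reduced form, with at least four syllables. Then their first three
syllables agree. The second and third are complete syllables of the underlying
cyclic words, and one of them lies in $C$. So the two elements are read from
the same cyclic word, starting in the same syllable. As their first syllables
agree, they are equal. Every piece therefore has at most three syllables, and
$3<42/6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.main}]
Let $F'$ be free on $x$ and $t$. For any $\nu$, define
\[
\phi_\nu\colon F\to F',\qquad \phi_\nu(z_1)=r,\qquad \phi_\nu(z_2)=x^{-1}W(\nu).
\]
By \eqref{eq.hom} these two elements have classes $[x]-[t]$ and $-[x]$, so
$\phi_\nu$ is an acyclic extension. The substitution \eqref{eq.sub} solves
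$\E_N$ in this extension. By Proposition~\ref{prop.lim}, this proves (a).

If $N\in S$, we can take $\nu$ to be exact by Lemma~\ref{lem.exact}. The
quotient of $F'$ by the normal closure of $\phi_\nu(F)$ is $P(\nu)$, which is
trivial by Proposition~\ref{prop.P}(a). So $\phi_\nu$ is a normal acyclic
extension, and $\E_N$ has a solution in $F\ac$.

Conversely, suppose that $\E_N$ has a solution in $F\ac$. Then it has one in a
normal acyclic extension $G$. Denote the values of the unknowns by the same
letters. Abelianizing \eqref{eq.coef} gives $[z_1]=[x]-[t]$ and $[z_2]=-[x]$.
So $[x],[t]$ is a basis of $H_1(G)$, and by \eqref{eq.hom} the elements $x$,
$s$ and $xs$ have primitive classes. Lemma~\ref{lem.cent} now gives integers
$\alpha_i,\beta_i,\gamma_i$ with
\[
u_i\equiv x^{\alpha_i},\qquad v_i\equiv s^{\beta_i},\qquad
w_i\equiv(xs)^{\gamma_i}\mod G_\omega .
\]
The class $[xv_i]=[x]+\beta_i[t]$ is also primitive. A second application of
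the lemma gives integers $\gamma_\pi$ with
$w_\pi\equiv(xs^{\beta_i})^{\gamma_\pi}\bmod G_\omega$.

Thus \eqref{eq.sub} holds modulo $G_\omega$ for some tuple $\nu$, and so
\[
r=z_1,\qquad x^{-1}W(\nu)\equiv z_2\mod G_\omega .
\]
By Theorem~\ref{th.obs}, $P(\nu)$ has no nontrivial finite quotient. Then $\nu$
is exact by Proposition~\ref{prop.P}(b), and $N\in S$ by
Lemma~\ref{lem.exact}.
\end{proof}

\begin{question}
Is there an algorithm which decides whether a system of equations has a
solution in $F\acy$? In view of Theorem~\ref{th.main}(a), our systems say
nothing about this.
\end{question}

\section{String links and concordances}

A concordance from the trivial two-strand string link to itself, in the sense
of \cite{L2}, gives a pair $(B,\Delta)$. Here $B$ is a homology $4$-ball with
boundary $S^3$, and $\Delta$ consists of two disjoint disks bounded by the
trivial link. Every such pair arises in this way, and we will call it a
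\emph{self-concordance}. Its \emph{group} is $\pi_1(B-\Delta)$, which receives
a map from $F=\pi_1(S^3-\partial\Delta)$. The concordances used to define
$\mathcal S^0_2$ are those with $B=B^4$.

\begin{theorem}\label{th.top}
Let $S$ and $\E_N$ be as in Section~\ref{sec.sys}.
\begin{itemize}
\item[\rm(a)] Every $\E_N$ has a solution in the group of a smooth
self-concordance.
\item[\rm(b)] If $N\in S$, this self-concordance can be chosen with $B$
diffeomorphic to $B^4$.
\item[\rm(c)] If $N\notin S$, then $\E_N$ has no solution in the group of any
locally flat self-concordance in a simply connected topological homology ball.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Choose any $\nu$. Build an orientable $5$-manifold $Y$ from a ball by
attaching two $1$-handles, labeled $x$ and $t$, and then two $2$-handles along
curves representing $r$ and $x^{-1}W(\nu)$. Then $Y$ is acyclic, so
$\partial Y$ is a homology $4$-sphere. The complement in $\partial Y$ of the
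two belt spheres is diffeomorphic to the complement of the attaching circles in
$(S^1\times S^3)\,\#\,(S^1\times S^3)$. By general position its fundamental
group is $F'$. With suitable orientations, the meridians of the belt spheres
are conjugate to the two relators.

Join the base point to the belt spheres by two arcs, disjoint except at the
base point, so that the corresponding based meridians are exactly $r$ and
$x^{-1}W(\nu)$. A regular neighborhood of these arcs is a $4$-ball which meets
the spheres in a trivial pair of disks. Removing its interior does not change
the fundamental group of the complement. The result is a self-concordance whose
group is the extension $\phi_\nu\colon F\to F'$, and this contains a solution
of $\E_N$.

\medskip
(b) Take $\nu$ to be exact. We follow the argument of Andrews and Curtis
\cite{AC}. The moves of Proposition~\ref{prop.P}(a) are realized by sliding the
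$2$-handles of $Y$ over each other. Homotopic links of circles in a
$4$-manifold are isotopic, so after the slides the $2$-handles cancel the
$1$-handles. Thus $Y$ is diffeomorphic to $B^5$. Then $B$ is the complement of
a smooth open ball in $S^4$, and so is diffeomorphic to $B^4$.

\medskip
(c) The exterior of $\Delta$ is a compact manifold, so its fundamental group is
finitely presented. By Alexander duality the exterior has $H_2=0$, and the
meridians are a basis of its $H_1$. Since $B$ is simply connected, the
meridians normally generate. So the group is a normal acyclic extension of $F$.
Now apply Proposition~\ref{prop.lim} and Theorem~\ref{th.main}(b).
\end{proof}

\begin{corollary}
No algorithm decides whether a system of equations in the meridians has a
solution in the group of some self-concordance in $B^4$. This holds both for
smooth and for locally flat concordances, even for systems known to have a
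solution in the group of a smooth self-concordance in a homology ball.
\end{corollary}

\begin{question}
Can one attach to a system of equations a string link which is slice in a
homology ball when the system is solvable in $F\acy$, and whose sliceness in
$B^4$ forces a solution in $F\ac$? If this could be done for a single $\E_N$
with $N\notin S$, then $\mathcal S^0_g\to\mathcal S_g$ would fail to be
injective for some $g$.
\end{question}

\end{document}
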